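# One character sum for the low-weight spectrum theorem of polar subcodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** You, Wu, Liu, Deng and Zhang determined how the low-weight spectrum of a polar subcode depends on the matrix that couples its two halves. They gave an exact formula, found all changes of the matrix that preserve the spectrum, and found the least number of linear observations that determine it. We derive the whole theorem from one identity, proved by a two-bit calculation. The main step is that every spectrum-preserving change lies in an explicit kernel. It follows because, after the substitution $X=1+Y$, all coefficients are nonnegative and nothing can cancel.

## 1. The theorem

All vectors and matrices are binary. The vector $\omega$ is a row, and other vectors are treated as columns when a matrix multiplies them on the left.

Fix $N=2h$, an $f\times h$ matrix $P$, and an injective linear map $m\mapsto a=a(m)$ from $\mathbb F_2^k$ to $\mathbb F_2^h$. Put $C_{\mathrm R}=\ker P$. For a *coupling matrix* $T\in\mathbb F_2^{f\times k}$, define

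$$
C(T)=\{(a(m)+x,\;x):\ m\in\mathbb F_2^k,\ x\in\mathbb F_2^h,\ Px=Tm\}.
$$

Each codeword determines its pair $(m,x)$.

Every polar subcode of length $2h$ has this form. The polar transform sends the input $(u_{\mathrm L},u_{\mathrm R})$ to $(a+x,x)$, where $a=u_{\mathrm L}G_h$, $x=u_{\mathrm R}G_h$ and $G_h^{-1}=G_h$. The left frozen constraints make $u_{\mathrm L}$ an injective linear function of the left information bits $m$. The right frozen constraints read $H_{\mathrm R}u_{\mathrm R}^{\mathrm T}=Tm$, so $P=H_{\mathrm R}G_h^{\mathrm T}$.

Let $A_w(T)$ be the number of words of weight $w$ in $C(T)$. Fix a cutoff $0\le D\le N$ and put $\Sigma_D(T)=(A_1(T),\dots,A_D(T))$. For $a=a(m)$, the statement uses the following notation.

- $S$ is the support of $a$ and $O$ is its complement. The corresponding column submatrices of $P$ are $P_S$ and $P_O$.
- $w_a=|S|$ and $k_a=w_a-\operatorname{rank}P_S$.
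- $\Omega_a=\{\omega\in\mathbb F_2^f:\omega P_S=0\}$, and the rows of $Q_a$ are a basis of $\Omega_a$.
- $n_{a,t}(\sigma)=\#\{z\in\mathbb F_2^O:\operatorname{wt}z=t,\ Q_aP_Oz=\sigma\}$.
- $\mathcal B_a(D)=\{Q_aP_Oz: w_a+2\operatorname{wt}z\le D\}$.

Finally, define the linear map

$$
L_D(T)=(Q_aTm)_{m\ne0,\ w_a\le D}.
$$

Counts at noninteger weights are zero, and the zero code has minimum distance $\infty$.

**Theorem** (You, Wu, Liu, Deng and Zhang [1, Theorem 2], with $d_\star=D+1$).

**(i)** For every $T$ and $0\le w\le N$,

$$
A_w(T)=A_{w/2}(C_{\mathrm R})+\sum_{m\ne0,\ w_a\le w}2^{k_a}\,n_{a,(w-w_a)/2}(Q_aTm).
$$

In particular, $d_{\min}(C(T))>D$ if and only if $2d_{\min}(C_{\mathrm R})>D$ and $Q_aTm\notin\mathcal B_a(D)$ for all $m\neq0$ with $w_a\le D$.

**(ii)** For $\Delta\in\mathbb F_2^{f\times k}$, the following are equivalent:

- (a) $L_D(\Delta)=0$;
- (b) $\Sigma_D(T+\Delta)=\Sigma_D(T)$ for every $T$;
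- (c) $\Sigma_D(\Delta)=\Sigma_D(0)$.

**(iii)** If $M$ is a linear map such that $M(T)$ determines $\Sigma_D(T)$ for every $T$, then $\operatorname{rank}M\ge\operatorname{rank}L_D$. A row basis of $L_D$ attains equality.

## 2. Previous work and what is new

This theorem is the exact spectrum characterization at the centre of [1]. The other two theorems of that paper, a membership test and a first-moment completion bound, are neither used nor treated here.

The case $T=0$ is Plotkin's construction [2]. When there are no right checks ($f=0$), the count behind (i) is Theorem 1 of Polyanskaya, Davletshin and Polyanskii [4], who follow Fossorier and Lin [3]. Yao, Fazeli and Vardy [5] compute exact spectra of individual polar subcodes by a coset recursion.

The only earlier proof of the full theorem that I know is the one in [1]. It is elementary and has three main steps.

1. It proves $\ker Q_a=\operatorname{im}P_S$ by an inclusion and a dimension count. This realizes the syndrome quotient $\mathbb F_2^f/\operatorname{im}P_S$.
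2. It lifts solutions from the quotient to codewords and counts the lifts. This gives (i).
3. It proves (c)⇒(a) by contradiction. It chooses the least affected weight, divides the messages into four classes (zero, lighter, equal and heavier), and evaluates the formula of (i) on each class.

**The contribution of this paper is a proof that needs none of these three steps.** A single identity, (2) below, gives (i) at $X=1$ and (c)⇒(a) at $X=1+Y$. Parts (ii) and (iii) no longer depend on (i), and their proofs never use $k_a$, $n_{a,t}$ or $\mathcal B_a(D)$. The only added ingredient is the fact that a nonzero linear form takes the values $0$ and $1$ equally often. The short deduction of (iii) from (ii) is the same as in [1].

The identity also gives two results that are not in [1] (Section 4). A single integer can replace the whole truncated spectrum in (c), and (iii) extends to an arbitrary set of weights.

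The tools are classical. The character sum is the one in the standard proof of the MacWilliams identity [6]. We apply it to only one of the two constituents, as is done for joint weight enumerators [7]. The substitution $X=1+Y$ passes to binomial moments [6, 8]. The resulting comparison with $T=0$ is in the spirit of Sullivan's inequality between a subgroup and its cosets [9]. No result from these references is assumed.

## 3. The proof

For a subspace $\Omega$ of row vectors and a column $s$,

$$
\sum_{\omega\in\Omega}(-1)^{\omega s}=
\begin{cases}|\Omega|&\text{if }\omega s=0\text{ for all }\omega\in\Omega,\\ 0&\text{otherwise,}\end{cases}
\tag{1}
$$

because a nonzero linear form takes both values equally often.

**The identity.** Let $W_T=\sum_wA_w(T)X^{N-w}Y^w$. Imposing $Px=Tm$ by means of (1) gives

$$
W_T=2^{-f}\sum_m\sum_{\omega\in\mathbb F_2^f}(-1)^{\omega Tm}
\sum_{x\in\mathbb F_2^h}(-1)^{\omega Px}\,X^{N-\operatorname{wt}(a+x,x)}\,Y^{\operatorname{wt}(a+x,x)}.
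$$

The pair $(a_j+x_j,x_j)$ is $10$ or $01$ for $j\in S$, and is $00$ or $11$ for $j\in O$. With $\varepsilon_j=(-1)^{(\omega P)_j}$, the sum over $x$ therefore factors as

$$
\prod_{j\in S}(XY+\varepsilon_jXY)\ \prod_{j\in O}(X^2+\varepsilon_jY^2).
$$

The first product vanishes unless $\omega\in\Omega_a$. Hence

$$
\boxed{\;W_T=\sum_m\sum_{\omega\in\Omega_a}(-1)^{\omega Tm}F_{m,\omega},
\qquad
F_{m,\omega}=2^{-f}(2XY)^{w_a}\prod_{j\in O}(X^2+\varepsilon_jY^2).\;}
\tag{2}
$$

The matrix $T$ occurs only in the signs $(-1)^{\omega Tm}$. From now on, every pair $(m,\omega)$ has $\omega\in\Omega_a$.

**Proof of (i).** Put $X=1$ and expand the product in (2) as $\sum_z(-1)^{\omega P_Oz}Y^{2\operatorname{wt}z}$. Sum over $\omega$ using (1). Since $2^{w_a-f}|\Omega_a|=2^{k_a}$, the message $m$ contributes

$$
2^{k_a}\sum_{z:\ Q_aP_Oz=Q_aTm}Y^{w_a+2\operatorname{wt}z}.
$$

For $m=0$ this enumerates the words $(z,z)$ with $z\in C_{\mathrm R}$. Taking the coefficient of $Y^w$ gives the formula. The distance criterion says exactly that no message contributes a term of degree $1,\dots,D$.

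**Proof of (ii).** By the definition of $Q_a$, condition (a) says:

> every pair $(m,\omega)$ with $\omega\Delta m=1$ has $w_a>D$.

If this holds, replacing $T$ by $T+\Delta$ changes only terms of (2) that are divisible by $Y^{D+1}$. So (a)⇒(b). Taking $T=0$ gives (b)⇒(c).

Assume (c). Since $A_0$ is always $1$, the monomial $Y^{D+1}$ divides

$$
W_0-W_\Delta=2\sum_{(m,\omega):\ \omega\Delta m=1}F_{m,\omega}.
\tag{3}
$$

Put $X=1+Y$, which preserves this divisibility. The factors $2X$, $X^2+Y^2$ and $X^2-Y^2$ become

$$
2+2Y,\qquad 1+2Y+2Y^2,\qquad 1+2Y.
\tag{4}
$$

Each $F_{m,\omega}$ now has nonnegative coefficients, and its coefficient of $Y^{w_a}$ is positive. Nothing cancels in (3), so every pair occurring there has $w_a>D$. This is (a).

**Proof of (iii).** If $M(\Delta)=0=M(0)$, then (c) holds, and hence (a). Thus $\ker M\subseteq\ker L_D$, so $\operatorname{rank}M\ge\operatorname{rank}L_D$. By (a)⇒(b), the map $L_D$ determines $\Sigma_D$, and so does any row basis of it. ∎

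**Example.** Take $h=f=2$, $P=I_2$, $k=1$, $a(1)=(1,0)$ and $T=(t_1,t_2)^{\mathrm T}$. The only nonzero codeword is $(1+t_1,t_2,t_1,t_2)$, of weight $1+2t_2$. Identity (2) reads

$$
W_T=X^4+\tfrac12XY(X^2+Y^2)+(-1)^{t_2}\,\tfrac12XY(X^2-Y^2).
$$

For $t_2=1$, the difference $W_0-W_T=X^3Y-XY^3$ has coefficients of both signs. At $X=1+Y$ it becomes $Y+3Y^2+2Y^3$.

## 4. Two strengthenings

This section is not needed for the theorem. For $0\le d\le N$, define the binomial moment

$$
\mu_d(T)=\sum_{w=0}^{d}\binom{N-w}{d-w}A_w(T).
$$

**Corollary 1 (one integer suffices).** Coupling never increases a binomial moment: $\mu_d(\Delta)\le\mu_d(0)$ for all $\Delta$ and $d$. For $d=\min(D,h)$, conditions (a)–(c) are equivalent to the single equation $\mu_d(\Delta)=\mu_d(0)$.

*Proof.* The number $\mu_d(T)$ is the coefficient of $Y^d$ in $W_T(1+Y,Y)$. The inequality therefore follows from (3) and (4).

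The polynomial $F_{m,\omega}(1+Y,Y)$ is $2^{-f}Y^{w_a}$ times a product of $h$ factors from (4). Each factor is coefficientwise at least $1+Y$. So for $d\le h$, the coefficient of $Y^d$ is positive exactly when $w_a\le d$.

Take $d=\min(D,h)$. Since $w_a\le h$, the conditions $w_a\le d$ and $w_a\le D$ coincide. By (3), $\mu_d(\Delta)=\mu_d(0)$ holds exactly when no pair with $\omega\Delta m=1$ has $w_a\le D$. This is (a). ∎

The least-weight argument of [1] uses all the counts $A_1,\dots,A_D$. Identity (2) also handles a single count, or any selection of counts.

Fix $\mathcal W\subseteq\{0,\dots,N\}$. Call a pair $(m,\omega)$ *active* if $m\ne0$, $\omega\ne0$, and the polynomial

$$
Y^{w_a}\,(1-Y^2)^{\operatorname{wt}(\omega P)}\,(1+Y^2)^{h-w_a-\operatorname{wt}(\omega P)}
$$

has a nonzero coefficient in some degree belonging to $\mathcal W$. This polynomial equals $2^{f-w_a}F_{m,\omega}(1,Y)$.

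**Corollary 2 (arbitrary weights).** The least rank of a linear map of $T$ that determines $(A_w(T))_{w\in\mathcal W}$ equals the dimension of the span of the linear forms $T\mapsto\omega Tm$ over all active pairs.

*Proof.* For nonzero $m$ and $\omega$, the form $\omega Tm$ sums the entries of $T$ in the nonempty rectangle $\operatorname{supp}\omega\times\operatorname{supp}m$. Distinct such pairs therefore give distinct forms. By (1), applied on the space of matrices, the corresponding real functions $T\mapsto(-1)^{\omega Tm}$ are orthogonal and hence linearly independent.

Write $[Y^w]$ for the coefficient of $Y^w$. By (2),

$$
A_w(T)-A_w(T+\Delta)=2\sum_{(m,\omega):\ \omega\Delta m=1}(-1)^{\omega Tm}\,[Y^w]F_{m,\omega}(1,Y).
$$

By independence, this vanishes for all $T$ and all $w\in\mathcal W$ exactly when every active form vanishes at $\Delta$. So a linear map determines these counts exactly when its kernel lies in the common kernel of the active forms. The least rank of such a map is the dimension of their span. ∎

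The last step is the standard fact that the number of parities needed to determine a function is its Fourier dimension. See [10, Proposition 2.7] for the Boolean case.
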